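\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Symmetrization in quaternionic pluripotential theory.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\OO{\mathbb{O}}
\def\ome{\omega}
\def\eps{\varepsilon}
\def\qed{ Q.E.D. }
\def\ce{{\cal E}}
\def\cf{{\cal F}}
\def\cl{{\cal L}}
\def\cp{{\cal P}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

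\begin{document}
\maketitle
\begin{abstract}
It is shown that among compact subsets of $\HH^n$ of given volume
the quaternionic ellipsoids have the least Monge-Amp\`ere capacity,
and that up to null sets there are no other minimizers. A
symmetrization theorem follows: every plurisubharmonic function with
zero boundary values can be replaced by a radial one with the same
energy and larger sublevel sets. Talenti's comparison theorem is
extended to the quaternionic Monge-Amp\`ere equation. The
inequalities hold on the octonionic plane as well. The main tool is
the variation of the Monge-Amp\`ere energy on a torus with respect
to the background class. It reduces the problem, without loss in the
constants, to Newtonian potential theory on quaternionic lines.
\end{abstract}

\tableofcontents \setcounter{section}{-1}

\section{Introduction.}\label{S:intro}
Plurisubharmonic functions of quaternionic variables were introduced
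by Alesker \cite{alesker-bsm} and, independently, by G. Henkin. The
theory was extended to hypercomplex manifolds by Alesker and
Verbitsky \cite{alesker-verbitsky}, and to all quaternionic
manifolds by Alesker \cite{alesker-manifolds}. Its model case is the
flat space $\HH^n$. There the main qualitative results of the
complex theory are now available: the capacity and the comparison
principle \cite{wan}, and the solvability of the Dirichlet problem
\cite{alesker-jga}, \cite{sroka}, \cite{ma-zhu}.

For $n=1$ this is Newtonian potential theory in $\RR^4$, where sharp
estimates are obtained by symmetrization. Balls have the least
capacity for given volume, rearrangement does not increase the
Dirichlet integral \cite{polya-szego}, and a solution of the Poisson
equation is dominated by the solution of the rearranged equation
\cite{talenti}. In this paper we prove versions of these three
theorems for every $n$.

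\hfill

For real Monge-Amp\`ere and Hessian equations symmetrization rests
on the Alexandrov-Fenchel inequalities for convex level sets, see
Tso \cite{tso}. In the complex case Berman and Berndtsson
\cite{berman-berndtsson} proved a symmetrization theorem for circle
invariant functions on the ball. Volume-capacity inequalities with
the optimal exponent are due to {\AA}hag, Cegrell, Ko{\l}odziej,
Pham, and Zeriahi \cite{ackpz}. They were recently improved by Deng,
Wang, and Zhou \cite{deng-wang-zhou}, who proved a sharp
Moser-Trudinger inequality on the ball without symmetry assumptions.

In the quaternionic case the closest result is due to Sroka
\cite{sroka}. By comparison with the complex operator he obtained
$\vol(K)\leq C\Cp(K,D)^p$ for each $p<2$, with $C$ depending on $p$
and on the size of $D$. The usual routes to a sharp result are not
available for $n>1$. Level sets need not be convex, reflections do
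not preserve plurisubharmonicity, and there is no algebra of
holomorphic functions.

\hfill

We turn to precise statements. Let $H(u)$ be the quaternionic
Hessian, normalized by $H(|x|^2)=Id$, and let $\det$ be the Moore
determinant. Let $\ome_n=\pi^{2n}/(2n)!$ be the volume of the unit
ball of $\HH^n$, and put
$$\MA(u)=\ome_n^{-1}\det H(u)\,dx.$$
This measure is defined for all continuous plurisubharmonic $u$. For
an open set $D\subset\HH^n$ let $\cp(D)$ be the class of continuous
plurisubharmonic functions $u\leq 0$ on $D$ such that $\{u\leq -t\}$
is compact for every $t>0$. For compact $K\subset D$ put
$$\Cp(K,D)=\inf\{\MA(u)(D)\,|\,u\in\cp(D),\ u\leq -1\mbox{ on }K\}.$$
We write $\Cp(K)=\Cp(K,\HH^n)$, and $\Cp(D)$ is the supremum of
$\Cp(K)$ over compact $K\subset D$. Let $B_r$ be the open ball of
radius $r$ centered at $0$, with $B_\infty=\HH^n$. Let $\rho(K)$ be
the radius of a ball having the same volume as $K$. A {\itshape
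quaternionic ellipsoid} is the image of $\bar B_1$ under a map
$x\mapsto Ax+b$ with $A\in GL_n(\HH)$.

\begin{theorem}\label{T:isocap}
For every compact set $K\subset\HH^n$ one has
$$\Cp(K)\geq\rho(K)^{2n}.$$
Equality holds for quaternionic ellipsoids. If it holds for a set
$K$ of positive volume, then $K$ is the union of a quaternionic
ellipsoid and a null set.
\end{theorem}

The same lower bound holds for $\Cp(K,D)$ with any $D$. It is a
special case of an inequality for chains of condensers (Theorem
\ref{T:chain}), from which we deduce the next two results. For
$u\in\cp(D)$ and $t>0$ let
$$m_u(t)=\MA(u)(\{u<-t\}).$$
The energy of $u$ is $\int_D(-u)\MA(u)=\int_0^\infty m_u(t)dt$.

\begin{theorem}\label{T:symm}
Let $u\in\cp(D)$, and let $0<R\leq\infty$ satisfy $\Cp(D)\leq
R^{2n}$ (for example $D\subset B_R$). Then there exists a radial
function $v\in\cp(B_R)$ such that for all $t>0$
$$m_v(t)=m_u(t),\qquad \vol\{u\leq -t\}\leq\vol\{v\leq -t\}.$$
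In particular $u$ and $v$ have the same energy and the same total
mass.
\end{theorem}

Thus, on a ball or on $\HH^n$, the best constant in any estimate of
a rearrangement invariant norm by the energy or by the mass is the
best constant for radial functions.

\begin{theorem}\label{T:talenti}
Let $u,D,R$ be as in Theorem \ref{T:symm}. Assume that
$\MA(u)\leq\ome_n^{-1}fdx$ with $0\leq f\in L^1(D)$, and let $f^*$
be the symmetric decreasing rearrangement of $f$. Let
$$w(x)=-\int_{|x|}^R\Big(\ome_n^{-1}\int_{B_r}f^*\Big)^{1/n}\frac{2dr}{r^3}$$
be the radial solution of $\det H(w)=f^*$ in $B_R$ with zero
boundary values. Then $\vol\{u\leq -t\}\leq\vol\{w\leq -t\}$ for all
$t>0$, and $\inf u\geq w(0)$.
\end{theorem}

\begin{remark}
For $n=1$ one may take $R=\rho(D)$ in the last two theorems. Theorem
\ref{T:symm} with this choice of $R$ is false already for $n=2$
(Example \ref{Ex:polyball}). So in general the comparison has to be
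made with the ball of the same capacity. For ellipsoids the two
choices agree.
\end{remark}

\hfill

The proof takes place on a large torus $T^n$, where
$T=\HH/L\ZZ^4$. We maximize the energy below an obstacle, and let
the background class on the last factor decrease to zero. The
derivative of the maximum is the mean energy of the slices
$T^{n-1}\times\{w\}$. It is controlled by the Newtonian capacities
of the sections of $K$ by quaternionic lines. After $n$ such steps
the capacity of $K$ is bounded below by the volume of a subset of
$\RR^n$, which is estimated by the Pr\'ekopa-Leindler inequality.

Several ideas are borrowed from the complex theory. The slicing
replaces Zaharjuta's formula for the transfinite diameter
\cite{zaharjuta} and Witt Nystr\"om's Chebyshev transform
\cite{witt-nystrom}, both of which use leading coefficients of
polynomials or sections. Differentiation of the energy of an
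envelope is due to Berman and Boucksom \cite{berman-boucksom}, and
approximation of envelopes by solutions of Monge-Amp\`ere equations
to Berman \cite{berman}. The addition of condensers follows
Gr\"otzsch's principle.

\begin{remark}
In Section \ref{S:octonions} we prove the same inequalities for
Alesker's octonionic Monge-Amp\`ere operator. The argument uses the
fibration by lines in an essential way, and we claim nothing for
curved quaternionic manifolds.
\end{remark}

\section{The Monge-Amp\`ere operator and capacity.}\label{S:prelim}
We regard $\HH^n$ as a right $\HH$-module. For a real
$C^2$-function $u$, the hyperhermitian matrix $H(u)$ is determined
by
$$\xi^*H(u)(x)\,\xi=\tfrac18\Delta_q\,u(x+\xi q)|_{q=0},\qquad \xi\in\HH^n,$$
where $\Delta_q$ is the Laplacian of $\HH=\RR^4$. A continuous
function is plurisubharmonic if it is subharmonic on every affine
quaternionic line. For $C^2$-functions this means $H(u)\geq 0$. We
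use the following facts from \cite{alesker-bsm}.

\hfill

(A) On the cone of positive definite matrices, $\det$ is positive
and strictly increasing, and $\log\det$ is concave. On the boundary
of the cone $\det$ vanishes. The determinant is an affine function
of the last diagonal entry, and the coefficient of this entry is the
determinant of the upper left $(n-1)\times(n-1)$ block.

(B) $H(u)$ is linear in the real Hessian $D^2u$, and it is
non-negative where $D^2u\geq0$. Its trace is a positive multiple of
$\Delta u$. Its diagonal blocks are the Hessians of the restrictions
of $u$ to the coordinate subspaces.

(C) For smooth $u$, the linearization of $\det H$ at $u$ has the
form $v\mapsto\mathrm{div}(a\nabla v)$. The matrix $a$ is symmetric,
and it is positive definite where $H(u)>0$.

(D) The measure $\MA(u)$ is defined for continuous plurisubharmonic
$u$, and it is weakly continuous under locally uniform convergence.

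\hfill

Property (C) expresses the symmetry of the integrals
$\int u_0\det(H(u_1),\dots,H(u_n))$ of mixed determinants. It is the
flat case of the multiplicativity of the Baston operator
\cite{alesker-manifolds}, and (D) is the flat case of the main
theorem of that paper.

Let $u,v$ be smooth near the closure of a bounded open set $O$.
Assume that $\nabla(u-v)$ vanishes near $\partial O$, or that
$\partial O$ is smooth and $\nabla(u-v)$ vanishes on it. Then (C)
gives
\begin{equation}\label{E:flux}
\int_O\det H(u)=\int_O\det H(v).
\end{equation}

The function $-|x|^{-2}$ is subharmonic on all lines. Let $g$ be a
convex non-decreasing function on $(-\infty,-R^{-2})$ which is
bounded below. Then $v=g(-|x|^{-2})$ is continuous and
plurisubharmonic on $B_R$, and
\begin{equation}\label{E:radial}
\MA(v)(B_r)=g'(-r^{-2})^n
\end{equation}
whenever the derivative exists. For smooth $v$ this follows by
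comparing $v$ with a multiple of $|x|^2$ in (\ref{E:flux}). The
general case follows from (D).

Taking $v=\max(-1,-r^2|x|^{-2})$ we get $\Cp(\bar B_r)\leq r^{2n}$.
Hence $\Cp(D)\leq R^{2n}$ if $D\subset B_R$. A map $x\mapsto Ax+b$
with $A\in GL_n(\HH)$ multiplies $\Cp(K)$ and $\rho(K)^{2n}$ by the
same factor, the square root of the real determinant of $A$.

\begin{lemma}\label{L:cutoff}
Let $C>\Cp(K,D)$. Then there exist $\psi\in C^\infty_c(D)$ and a
continuous field of matrices $A\geq 0$ on $\supp\psi$ such that
$-1\leq\psi\leq0$, $\psi=-1$ on $K$, and
$$H(\psi)\leq A\mbox{ on }\supp\psi,\qquad \int_{\supp\psi}\det A\leq\ome_nC.$$
\end{lemma}
{\bf Proof.} Choose $u\in\cp(D)$ with $u\leq-1$ on $K$ and
$\MA(u)(D)<C$. Let $\eta>0$ be so small that $k=(1-5\eta)^{-1}$
satisfies $k^n\MA(u)(D)<C$, and that $\eta<1/10$. The set
$O=\{u<-\eta\}$ is relatively compact in $D$. By (D) there is a
mollification $\tilde u$ of $u$ with $|\tilde u-u|<\eta$ on $\bar O$
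and $k^n\MA(\tilde u)(O)<C$.

Let $\chi$ be a smooth convex function which agrees with
$\max(-1,k(t+3\eta))$ outside $(-1+\eta,-1+3\eta)$. The function
$v=\chi(\tilde u)$ is plurisubharmonic. It equals $-1$ on $K$ and
exceeds $\eta$ near $\partial O$. By (\ref{E:flux}),
$\MA(v)(O)=k^n\MA(\tilde u)(O)<C$.

Let $\theta$ be a smooth concave function which agrees with
$\min(t,0)$ outside $(-\eta,\eta)$. Put $\psi=\theta(v)$ on $O$ and
$\psi=0$ elsewhere. By (B), $H(\psi)\leq\theta'(v)H(v)\leq H(v)$ on
$O$. So we may take $A=H(v)$. \qed

\section{The energy on quaternionic tori.}\label{S:tori}
Fix $L>0$ and let $T=\HH/L\ZZ^4$. We write $\RR_+=(0,\infty)$. For
$s\in\RR^n_+$ put
$$P_s=\ome_1L^{-4}\,\mathrm{diag}(s_1,\dots,s_n).$$
A smooth function $U$ on $T^n$ is called {\itshape $s$-admissible}
if $P_s+H(U)>0$. These functions form a convex set which contains
the constants. Define
$$\mu_s(U)=\ome_1^{-n}\det(P_s+H(U))\,dx,\qquad
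\ce_s(U)=\int_0^1\!\!\int_{T^n}U\,d\mu_s(tU)\,dt.$$
For $n=0$ the torus is a point and $\ce(U)=U$.

Locally $P_s+H(U)$ is the Hessian of a function, so (C) applies.
Hence $\mu_s(U)$ has total mass $s_1\cdots s_n$. Also
\begin{equation}\label{E:variation}
\frac{d}{d\tau}\Big|_{\tau=0}\ce_s(U+\tau V)=\int V\,d\mu_s(U).
\end{equation}
Indeed, by the symmetry of the linearized operator the left hand
side equals $\int_0^1\frac{d}{dt}\left(t\int Vd\mu_s(tU)\right)dt$.
By (C) again, the second variation is non-positive at admissible
$U$. Therefore for admissible $U,V$
\begin{equation}\label{E:concave}
\ce_s(V)\leq\ce_s(U)+\int(V-U)\,d\mu_s(U).
\end{equation}
Note that $\ce_s(U)\leq0$ if $U\leq0$ is admissible.

The next lemma is an easy variant of the existence theorem of
\cite{alesker-flat}.

\begin{lemma}\label{L:solve}
Let $\psi$ and $f>0$ be smooth functions on $T^n$, and let
$\beta>0$. The equation
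\begin{equation}\label{E:penalized}
\det(P_s+H(U))=fe^{\beta(U-\psi)}
\end{equation}
has a unique $s$-admissible solution, which depends smoothly on $s$.
If $f\geq\det(P_s+H(\psi))$ at all points where $P_s+H(\psi)>0$,
then $U\leq\psi$.
\end{lemma}
{\bf Proof.} Write the equation as $\log\det(P_s+H(U))=\beta U+F$.
We use the continuity method along a segment joining $F$ to the
constant $\log\det P_s$, for which $U=0$ is a solution. Let $\cl$ be
the linearization of the left hand side. It is elliptic and has no
lower order terms, so $\cl-\beta$ is invertible. This gives openness
and smooth dependence on $s$. Uniqueness and a bound for $|U|$
follow from the maximum principle.

Differentiating twice and using the concavity of $\log\det$, we get
$\cl(\Delta U)\geq\beta\Delta U+\Delta F$. Hence $\Delta U$ is
bounded above. So the trace of $P_s+H(U)$ is bounded above and its
determinant is bounded below. Thus this matrix stays in a fixed
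compact subset of the positive cone, and $U$ is bounded in $C^1$. On
this subset $\log\det$ is the infimum of a compact family of its
tangent affine functions. Therefore $U$ solves a concave uniformly
elliptic equation with Lipschitz right hand side. The Evans-Krylov
theorem (\cite{caffarelli-cabre}, Ch. 6 and 8) and the Schauder
estimates bound all derivatives of $U$. This gives closedness.

Finally, suppose that $U-\psi$ has a positive maximum. At that point
$P_s+H(\psi)\geq P_s+H(U)>0$. The assumption then gives
$f\geq fe^{\beta(U-\psi)}>f$, which is impossible. \qed

\hfill

For a smooth function $\psi$ on $T^n$ put
$$\cf_s(\psi)=\sup\{\ce_s(U)\,|\,U\mbox{ is $s$-admissible},\ U\leq\psi\}.$$
Clearly $\cf_s(0)=0$.

\begin{proposition}\label{P:layer}
Let $\psi_0,\psi$ be smooth functions on $T^n$. Assume that
$-1\leq\psi\leq0$ and that $\psi_0$ is constant near $\supp\psi$.
Let $A\geq0$ be continuous and satisfy $H(\psi)\leq A$ on
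$\supp\psi$. Then for $a>0$
$$\cf_s(\psi_0+a\psi)\geq\cf_s(\psi_0)-
\ome_1^{-n}\int_0^a\!\!\int_{\supp\psi}\det(P_s+\tau A)\,dx\,d\tau.$$
\end{proposition}
{\bf Proof.} Fix $0<h\leq\tau\leq a$ and put
$\varphi=\psi_0+\tau\psi$. Let $f_0$ be equal to
$\det(P_s+H(\varphi))$ where this matrix is positive definite, and
to $0$ elsewhere. The function $f_0$ is continuous, and
$f_0\leq\det(P_s+\tau A)$ on $\supp\psi$. Choose a smooth $f$ with
$f_0<f<f_0+\eps$. Let $U$ solve (\ref{E:penalized}) with $\varphi$
in place of $\psi$. Then $U\leq\varphi$. Since
$te^{-\beta t}\leq1/\beta$ for $t\geq0$, we have
$$\mu_s(U)\leq\ome_1^{-n}fdx,\qquad
\int(\varphi-U)\,d\mu_s(U)\leq\frac{1}{\beta\ome_1^n}\int f.$$

For any admissible $V\leq\varphi-h\psi$, the inequality
(\ref{E:concave}) gives
$$\ce_s(V)\leq\cf_s(\varphi)+\int(\varphi-U)\,d\mu_s(U)+h\,\mu_s(U)(\supp\psi).$$
Let $\beta\to\infty$ and then $\eps\to0$. We obtain
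$$\cf_s(\psi_0+(\tau-h)\psi)\leq\cf_s(\psi_0+\tau\psi)+
h\,\ome_1^{-n}\int_{\supp\psi}\det(P_s+\tau A).$$
Now sum over a partition of $[0,a]$ and let its mesh tend to zero.
\qed

\section{Slicing by quaternionic lines.}\label{S:slicing}
In this section we bound the energy from above. Points of $T^n$ are
written as $(z,w)\in T^{n-1}\times T$, and $s=(s',s_n)$. For a
function $W$ on $T^n$ let
$$\bar W(z)=L^{-4}\int_TW(z,w)\,dw.$$
If $W$ is $(s',\sigma)$-admissible, then by (B) the functions
$W(\cdot,w)$ and $\bar W$ are $s'$-admissible, and the functions
$W(z,\cdot)$ are $\sigma$-admissible. The following proposition is
the key step of the paper.

\begin{proposition}\label{P:slice}
Let $U\leq0$ be $s$-admissible and let $\beta>0$. Then there is a
smooth family of $(s',\sigma)$-admissible functions $W_\sigma\leq
U$, $0<\sigma\leq s_n$, such that for every $\delta\in(0,s_n)$
$$\ce_s(U)\leq\int_\delta^{s_n}\ce_{s'}(\bar W_\sigma)\,d\sigma+\frac{s_1\cdots s_n}{\beta}.$$
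\end{proposition}
{\bf Proof.} Put $f=\det(P_s+H(U))$. Let $W_\sigma$ be the
admissible solution of
\begin{equation}\label{E:family}
\det(P_{(s',\sigma)}+H(W_\sigma))=fe^{\beta(W_\sigma-U)}.
\end{equation}
Since $P_{(s',\sigma)}\leq P_s$, Lemma \ref{L:solve} gives
$W_\sigma\leq U$. By uniqueness $W_{s_n}=U$.

The measure $\mu_{(s',\sigma)}(W_\sigma)$ has mass $s_1\cdots
s_{n-1}\sigma$. Integrating (\ref{E:family}) over $T^n$ and
differentiating in $\sigma$, we get
$$\beta\int\frac{\partial W_\sigma}{\partial\sigma}\,d\mu_{(s',\sigma)}(W_\sigma)=s_1\cdots s_{n-1}.$$
Next, for a fixed admissible $W$, the last assertions of (A) and (B)
give
$$\frac{\partial}{\partial\sigma}\ce_{(s',\sigma)}(W)=
L^{-4}\int_T\ce_{s'}(W(\cdot,w))\,dw\leq\ce_{s'}(\bar W).$$
The inequality here is the average over $w$ of (\ref{E:concave}),
applied to $W(\cdot,w)$ and $\bar W$. Together with
(\ref{E:variation}) this shows that
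$$\frac{d}{d\sigma}\ce_{(s',\sigma)}(W_\sigma)\leq\ce_{s'}(\bar W_\sigma)+\frac{s_1\cdots s_{n-1}}{\beta}.$$
Integrate from $\delta$ to $s_n$ and use
$\ce_{(s',\delta)}(W_\delta)\leq0$. \qed

\hfill

Let $c(F)$ be the Newtonian capacity of a compact set
$F\subset\HH=\RR^4$, normalized by $c(\bar B_r)=r^2$. If $c(F)>0$,
then by Frostman's theorem there is a probability measure $\nu$ on
$F$ such that
\begin{equation}\label{E:frostman}
\int|w-w'|^{-2}d\nu(w)\leq1/c(F)\quad\mbox{for all }w'\in\HH.
\end{equation}
See \cite{landkof}. Fix $R_0\leq L/4$. We regard the ball
$\{|w|\leq R_0\}$ as a subset of $T$.

\begin{lemma}\label{L:line}
There is an absolute constant $C_0\geq0$ with the following
property. Put $\kappa=1+C_0R_0^2/L^2$. Let $W$ be a
$\sigma$-admissible function on $T$, and let $F\subset\{|w|\leq
R_0\}$ be compact with $c(F)\geq y>0$. Then
$$\bar W\leq\max_FW+\kappa\sigma/y.$$
\end{lemma}
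{\bf Proof.} Let $G$ be the function on $T$ of mean zero which
satisfies $\frac{1}{4\pi^2}\Delta G=L^{-4}-\delta_0$. By scaling,
$G(w)\leq|w|^{-2}+C_0L^{-2}$ on the cube $[-3L/4,3L/4]^4$. The
measure $\mu=\mu_\sigma(W)=(\sigma L^{-4}+\frac{1}{4\pi^2}\Delta
W)dw$ is positive and has mass $\sigma$. We have
$$W(w)=\bar W-\int G(w-w')\,d\mu(w'),$$
where $w'$ runs over $[-L/2,L/2]^4$. Integrate this against $\nu$
and use (\ref{E:frostman}). We get $\max_FW\geq\bar
W-\sigma(1/y+C_0L^{-2})$. It remains to note that $y\leq R_0^2$.
\qed

\begin{definition}\label{D:Gamma}
Let $K\subset\HH^n$ be compact. For $z\in\HH^{n-1}$ let
$K_z=\{w\,|\,(z,w)\in K\}$. For $y>0$ let
$$K[y]=\{z\in\HH^{n-1}\,|\,c(K_z)\geq y\}.$$
This set is compact, since $c$ is outer regular. Put
\begin{eqnarray*}
\Lambda(K)&=&\{y\in\RR_+^n\,|\,K[y_n][y_{n-1}]\cdots[y_1]\neq\emptyset\},\\
h_K(t)&=&\inf_{y\in\Lambda(K)}\sum_it_i/y_i,\qquad t\in\RR^n_+,\\
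\Gamma(K)&=&b_n^{-1}\,|\{t\in\RR_+^n\,|\,h_K(t)<1\}|.
\end{eqnarray*}
Here $|\cdot|$ is the Lebesgue measure on $\RR^n$, and
$b_n=\ome_n/\ome_1^n$.
\end{definition}

The set $\Lambda(K)$ is stable under decreasing the coordinates, so
it is measurable. Let $Q=\{x\in\HH^n\,|\,|x_i|\leq R_0\mbox{ for all
}i\}$, regarded also as a subset of $T^n$. If $K\subset Q$, then
$\Lambda(K)\subset(0,R_0^2]^n$.

\begin{proposition}\label{P:upper}
Let $K\subset Q$ be compact, let $\lambda>0$, and assume that
$s_i\geq\lambda R_0^2$ for all $i$. Let $U\leq0$ be $s$-admissible,
with $U\leq-\lambda$ on $K$. Then
$$\ce_s(U)\leq-\frac{\lambda^{n+1}}{n+1}\,\kappa^{-n}\,b_n\Gamma(K).$$
\end{proposition}
{\bf Proof.} For a continuous $U\leq0$ on $T^n$ and $t\in\RR^n_+$,
let $\gamma(U,t)$ be the infimum of $0$ and of all numbers
$$\max_FU+\kappa\sum_it_i/y_i,\qquad F\subset Q\mbox{ compact},\ y\in\Lambda(F).$$
This is a bounded concave function of $t$. For $n=0$ we put
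$\gamma(U)=U$. We claim that for every $s$ and every $s$-admissible
$U\leq0$
\begin{equation}\label{E:gamma}
\ce_s(U)\leq\int_0^{s_1}\!\!\cdots\int_0^{s_n}\gamma(U,t)\,dt.
\end{equation}

We use induction on $n$, the case $n=0$ being trivial. Let
$W_\sigma$ be as in Proposition \ref{P:slice}. Take $F$ and
$y=(y',y_n)\in\Lambda(F)$. Then $y'\in\Lambda(F[y_n])$. For $z\in
F[y_n]$, Lemma \ref{L:line} and the inequality $W_\sigma\leq U$ give
$$\bar W_\sigma(z)\leq\max_FU+\kappa\sigma/y_n.$$
Since also $\bar W_\sigma\leq0$, it follows that
$$\gamma(\bar W_\sigma,t')\leq\gamma(U,(t',\sigma)).$$
Apply the induction hypothesis to $\bar W_\sigma$ and substitute the
result into Proposition \ref{P:slice}. Letting $\delta\to0$ and
$\beta\to\infty$ we obtain (\ref{E:gamma}).

Under the assumptions of the proposition,
$\gamma(U,t)\leq-(\lambda-\kappa h_K(t))_+$. The right hand side
vanishes unless $t_i<\lambda R_0^2\leq s_i$ for all $i$. Since $h_K$
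is homogeneous of degree one,
$$\int_{\RR_+^n}(\lambda-\kappa h_K)_+\,dt=\int_0^\lambda|\{\kappa h_K<\tau\}|\,d\tau
=\frac{\lambda^{n+1}}{n+1}\,\kappa^{-n}\,b_n\Gamma(K).$$
\qed

\section{The isocapacitary inequality.}\label{S:isocap}
The classical isocapacitary inequality \cite{polya-szego} says that
\begin{equation}\label{E:classical}
\vol(F)\leq\ome_1c(F)^2
\end{equation}
for compact $F\subset\RR^4$. If equality holds and $\vol(F)>0$, then
$F$ differs from a ball by a null set. This follows from the
Brothers-Ziemer theorem \cite{brothers-ziemer} applied to the
capacitary potential of $F$.

\begin{lemma}\label{L:volume}
For every compact $K\subset\HH^n$
$$\ome_n\Gamma(K)^2\geq\int_{\HH^{n-1}}\ome_1c(K_z)^2dz\geq\vol(K).$$
In particular $\Gamma(K)\geq\rho(K)^{2n}$.
\end{lemma}
{\bf Proof.} The second inequality follows from (\ref{E:classical}).
Put
$$X=\{(y_1^2,\dots,y_n^2)\,|\,y\in\Lambda(K)\},\qquad V(K)=\ome_1^n|X|.$$
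For $n=0$ let $V$ and $\vol$ be the counting measure. By Fubini's
theorem $V(K)=\int_0^\infty V(K[y])\,d(\ome_1y^2)$. By induction on
$n$ we obtain
\begin{equation}\label{E:V}
V(K)\geq\int_0^\infty\vol(K[y])\,d(\ome_1y^2)=\int\ome_1c(K_z)^2dz\geq\vol(K).
\end{equation}

Let $Y=\{(\theta_1^2,\dots,\theta_n^2)\,|\,\theta_i>0,\
\sum\theta_i<1\}$. The map $x\mapsto(|x_1|^4,\dots,|x_n|^4)$ pushes
the Lebesgue measure of $\HH^n$ forward to $\ome_1^n$ times that of
$\RR^n_+$. Up to a null set, the preimage of $Y$ is $B_1$. So
$|Y|=b_n$.

The coordinatewise geometric mean of a point of $X$ and a point of
$Y$ has the form $t=(y_i\theta_i)$, and $h_K(t)\leq\sum\theta_i<1$.
We apply the Pr\'ekopa-Leindler inequality \cite{gardner} in
logarithmic coordinates, that is, to the functions
$\xi\mapsto1_Z(e^{\xi_1},\dots,e^{\xi_n})e^{\sum\xi_i}$ with $Z=X,\
Y,\ \{h_K<1\}$. It gives
$$b_n\Gamma(K)\geq|X|^{1/2}|Y|^{1/2}.$$
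This means $\ome_n\Gamma(K)^2\geq V(K)$, and (\ref{E:V}) completes
the proof. \qed

\begin{theorem}\label{T:chain}
Let $D_0\supset K_0\supset D_1\supset K_1\supset\dots\supset
D_k\supset K_k$ be subsets of $\HH^n$, where the $D_j$ are open and
the $K_j$ are compact. Then
$$\rho(K_k)^{-2}\geq\Gamma(K_k)^{-1/n}\geq\sum_{j=0}^k\Cp(K_j,D_j)^{-1/n}.$$
\end{theorem}
{\bf Proof.} The first inequality is Lemma \ref{L:volume}. In the
second one, indices $j$ with infinite capacity contribute nothing
and are omitted below. Choose $C_j>\Cp(K_j,D_j)$, and let
$\psi_j,A_j$ be given by Lemma \ref{L:cutoff}. Put
$$a_j=C_j^{-1/n},\qquad\lambda=\sum_ja_j,\qquad\varphi=\sum_ja_j\psi_j.$$
Then $\varphi\leq0$, and $\varphi=-\lambda$ on $K_k$. Choose $R_0$
so that $Q$ contains the supports of all $\psi_j$. Fix $s_i=\lambda
R_0^2$ for all $i$, let $L\geq4R_0$, and regard the $\psi_j$ as
functions on $T^n$.

The function $\sum_{i<j}a_i\psi_i$ is constant on $D_j$, which is a
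neighborhood of $\supp\psi_j$. So we may apply Proposition
\ref{P:layer} successively, starting from $\cf_s(0)=0$. Combined
with Proposition \ref{P:upper}, this gives
$$\frac{\lambda^{n+1}}{n+1}\,\kappa^{-n}b_n\Gamma(K_k)\leq-\cf_s(\varphi)\leq
\sum_j\ome_1^{-n}\int_0^{a_j}\!\!\int_{\supp\psi_j}\det(P_s+\tau A_j)\,dx\,d\tau.$$

Now let $L\to\infty$. Then $\kappa\to1$ and $P_s\to0$. The limit of
the right hand side is at most $\frac{b_n}{n+1}\sum_ja_j^{n+1}C_j$.
Hence
$$\lambda^{n+1}\Gamma(K_k)\leq\sum_ja_j^{n+1}C_j=\lambda,$$
that is, $\Gamma(K_k)^{-1/n}\geq\sum_jC_j^{-1/n}$. Finally let $C_j$
decrease to $\Cp(K_j,D_j)$. \qed

\hfill

For $k=0$ we get
\begin{equation}\label{E:single}
\Cp(K,D)\geq\Gamma(K)\geq\rho(K)^{2n}.
\end{equation}
This contains the inequality of Theorem \ref{T:isocap}. Since
$\Cp(\bar B_r)\leq r^{2n}$, equality holds for balls. By affine
invariance it holds for all quaternionic ellipsoids.

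\section{The case of equality.}\label{S:equality}
Here we finish the proof of Theorem \ref{T:isocap}. The case $n=1$
is classical, so let $n>1$. By a {\itshape disc} we mean a closed
$4$-dimensional ball in an affine quaternionic line. Discs are
preserved by the maps $x\mapsto Ax+b$ with $A\in GL_n(\HH)$. The use
of a minimal ellipsoid in the next lemma is suggested by the work of
Arocha, Bracho, and Montejano on complex ellipsoids \cite{abm}.

\begin{lemma}\label{L:discs}
Let $F\subset\HH^n$ be a compact set of positive volume. Assume that
any two of its points lie in a disc contained in $F$. Then $F$ is a
quaternionic ellipsoid.
\end{lemma}
{\bf Proof.} By compactness there is a quaternionic ellipsoid of
least volume containing $F$. We may assume that it is $\bar B_1$.
Let $C=F\cap\partial B_1$.

The set $C$ lies in no affine quaternionic hyperplane. Indeed,
suppose that a non-constant quaternionic affine function $l$
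vanishes on $C$. Fix $\eta>0$ smaller than the mean of $|l|^2$ over
$\partial B_1$. For small $\eps>0$ the quaternionic ellipsoid
$\{|x|^2+\eps(|l|^2-\eta)\leq1\}$ contains $F$. The derivative of
its volume at $\eps=0$ is negative, which contradicts minimality.

Let $\ell$ be the line through two distinct points of $C$. A disc
which contains both points and lies in $\bar B_1$ must be
$\ell\cap\bar B_1$. Hence
\begin{equation}\label{E:chain}
\ell\cap\bar B_1\subset F,\qquad\ell\cap\partial B_1\subset C.
\end{equation}

After a rotation from $Sp(n)$ we may assume that $C$ contains
$a=(0,\dots,0,-1)$. Write $x=(x',x_n)$, and use the projective
coordinates $\tau=(x_n+1)^{-1}$, $\zeta=x'\tau$. This change of
coordinates preserves quaternionic lines. The lines through $a$
which meet $B_1$ become the lines $\zeta=const$. The set $\partial
B_1\setminus\{a\}$ becomes the paraboloid $2\re\tau=1+|\zeta|^2$. By
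(\ref{E:chain}), $C\setminus\{a\}$ is the full preimage in the
paraboloid of a closed set $Z\subset\HH^{n-1}$.

Take distinct $\zeta_0,\zeta_1\in Z$ and any points
$(\zeta_0,\tau_0),(\zeta_1,\tau_1)$ of the paraboloid over them. Put
$\xi=\zeta_1-\zeta_0$ and $p=\tau_1-\tau_0-\zeta_0^*\xi$. The point
$(\zeta_0+\xi q,\tau_0+(\tau_1-\tau_0)q)$ lies on the paraboloid if
and only if
$$|\xi|^2|q|^2=2\re(pq).$$
The imaginary part of $p$ can be chosen freely, by the choice of
$\tau_1$. So each non-real $q$ satisfies this equation for a
suitable choice. By (\ref{E:chain}), $\zeta_0+\xi q\in Z$ for all
such $q$. Since $Z$ is closed, this holds for all $q\in\HH$.

Thus $Z$ is an affine quaternionic subspace. If it were proper, $C$
would lie in a hyperplane through $a$. Hence $Z=\HH^{n-1}$, and
(\ref{E:chain}) gives $F=\bar B_1$. \qed

\hfill

{\bf End of proof of Theorem \ref{T:isocap}.} Assume that
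$\Cp(K)=\rho(K)^{2n}>0$. By (\ref{E:single}), both inequalities of
Lemma \ref{L:volume} are equalities. So equality holds in
(\ref{E:classical}) for $K_z$ for almost all $z$. The capacity is
$Sp(n)$-invariant, so the same is true for lines in any direction.

Let $F\subset K$ be the support of the measure $1_Kdx$. Then
$K\setminus F$ is a null set. For almost every affine quaternionic
line $\ell$, the set $F\cap\ell$ is either null in $\ell$, or
differs from a disc by a null set. In the latter case it contains
this disc, because $F$ is closed.

Let $N$ be the set of pairs of distinct points of $F$ which do not
lie in a common disc contained in $F$. By compactness, $N$ is
relatively open in $F\times F$. For almost every line $\ell$ the set
$N\cap(\ell\times\ell)$ is null in $\ell\times\ell$, so $N$ is null
by Fubini's theorem. Every non-empty relatively open subset of
$F\times F$ has positive measure. Hence $N$ is empty, and Lemma
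\ref{L:discs} applies to $F$. \qed

\section{Symmetrization.}\label{S:symm}
Let $u,D,R$ be as in Theorem \ref{T:symm}. We may assume that
$t_*=-\inf u$ is positive. It is finite, since $u$ is continuous and
its sublevel sets are compact. The function $m=m_u$ is finite,
non-increasing, and right continuous on $(0,\infty)$. Put
$$y(t)=R^{-2}+\int_0^tm(\tau)^{-1/n}d\tau.$$

\begin{proposition}\label{P:levels}
For all $t>0$ one has $\rho(\{u\leq-t\})^{-2}\geq y(t)$.
\end{proposition}
{\bf Proof.} Take $0<t_0<\dots<t_k=t$. Put $K_j=\{u\leq-t_j\}$,
$D_0=\HH^n$, and $D_j=\{u<-t_{j-1}\}$ for $j\geq1$. Then
$\Cp(K_0,D_0)\leq R^{2n}$. For $j\geq1$ the function
$(u+t_{j-1})/(t_j-t_{j-1})$ belongs to $\cp(D_j)$, so
$$\Cp(K_j,D_j)\leq m(t_{j-1})(t_j-t_{j-1})^{-n}.$$
By Theorem \ref{T:chain}
$$\rho(K_k)^{-2}\geq R^{-2}+\sum_{j=1}^k(t_j-t_{j-1})\,m(t_{j-1})^{-1/n}.$$
The supremum of the right hand side over all partitions is $y(t)$.
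\qed

\hfill

{\bf Proof of Theorem \ref{T:symm}.} For $t<t_*$ the set
$\{u\leq-t\}$ has positive volume, so $y(t)<\infty$ by Proposition
\ref{P:levels}. Thus $y$ is a convex increasing homeomorphism of
$[0,t_*)$ onto $[R^{-2},y(t_*))$. Define $v$ on $B_R$ by
$$v(x)=-t\ \mbox{ if }|x|^{-2}=y(t),\qquad v(x)=-t_*\ \mbox{ if }|x|^{-2}\geq y(t_*).$$
This is a bounded convex non-decreasing function of $-|x|^{-2}$, so
it is continuous and plurisubharmonic. For $0<t\leq t_*$ the set
$\{v\leq-t\}$ is the closed ball of radius $y(t)^{-1/2}<R$. Hence
$v\in\cp(B_R)$, and the inequality for the volumes is Proposition
\ref{P:levels}.

By (\ref{E:radial}), $m_v(t)=y'(t)^{-n}=m(t)$ at each point $t<t_*$
where $m$ is continuous. Both functions are right continuous and
vanish for $t\geq t_*$. So they coincide. \qed

\hfill

{\bf Proof of Theorem \ref{T:talenti}.} Put
$M(r)=\ome_n^{-1}\int_{B_r}f^*$. By the assumption and Proposition
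\ref{P:levels},
$$m(t)\leq M(\rho(\{u<-t\}))\leq M(y(t)^{-1/2})$$
for $0<t<t_*$. Hence at a point $x$ with $|x|^{-2}=y(t)$ we have
$$-w(x)=\int_{R^{-2}}^{y(t)}M(\xi^{-1/2})^{1/n}d\xi
=\int_0^tM(y(\tau)^{-1/2})^{1/n}m(\tau)^{-1/n}d\tau\geq t.$$
Since $w$ is non-decreasing in $|x|$, it follows that $w\leq v$
everywhere, where $v$ is the function constructed above. Both
assertions now follow from Theorem \ref{T:symm} and the equality
$v(0)=\inf u$. \qed

\hfill

Here is a typical application of Theorem \ref{T:symm}.

\begin{corollary}[Hardy inequality]
For every $u\in\cp(D)$
$$\int_D(-u)\det H(u)\geq\frac{1}{2n}\Big(\frac{n}{n+1}\Big)^{n+1}\int_D\frac{|u|^{n+1}}{|x|^{2n}}\,dx.$$
The constant is best possible for $D=\HH^n$.
\end{corollary}
{\bf Proof.} By Theorem \ref{T:symm} with $R=\infty$ and the
Hardy-Littlewood rearrangement inequality, we may assume that
$u=-g(|x|^{-2})$ with $g(0)=0$. By (\ref{E:radial}) the two
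integrals equal $\ome_n\int_0^\infty g'(\xi)^{n+1}d\xi$ and
$2n\ome_n\int_0^\infty(g(\xi)/\xi)^{n+1}d\xi$. So the statement is
the classical Hardy inequality. Sharpness is seen on
$g=\min(\xi^\alpha,1)$ as $\alpha$ decreases to $n/(n+1)$. \qed

\begin{example}\label{Ex:polyball}
We show that one cannot take $R=\rho(D)$ in Theorem \ref{T:symm}.
Let $D=\{|x_1|<1,\ |x_2|<1\}\subset\HH^2$. Then
$\rho(D)^8=\ome_1^2/\ome_2=6$. Put
$$\phi_i=\frac{|x_i|^2}{1-|x_i|^2},\qquad\Phi=\phi_1+\phi_2,\qquad u=\max(-1/\Phi,-t_*).$$
The function $(a^{-1}+b^{-1})^{-1}$ is convex and non-decreasing for
$a,b<0$, and $-1/\phi_i=1-|x_i|^{-2}$ is plurisubharmonic. Hence
$u\in\cp(D)$.

By (\ref{E:radial}) for $n=1$, the map $(\phi_1,\phi_2)$ pushes
$\MA(\Phi)$ forward to $6\,d(\phi_1^2)d(\phi_2^2)$. So
$\MA(\Phi)(\{\Phi<1/t\})=t^{-4}$. By (\ref{E:flux}) and (D),
$m_u(t)=1$ for $t<t_*$. By (\ref{E:radial}), a radial
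$v\in\cp(B_R)$ with the same function $m$ has
$\rho(\{v\leq-t\})^{-2}=t+R^{-2}$ for $t<t_*$.

On the other hand, $\ome_2^{-1}dx$ is pushed forward to
$6\prod_i(1+\phi_i)^{-3}d(\phi_i^2)$. Therefore
$$\rho(\{\Phi\leq1/t\})^8=t^{-4}\Big(1-\frac{12}{5t}+O(t^{-2})\Big),$$
and $\rho(\{u\leq-t\})^{-2}=t+\frac35+O(t^{-1})$ for $t<t_*$. Since
$\frac35<6^{-1/4}=\rho(D)^{-2}$, the inequality for the volumes
fails with $R=\rho(D)$ when $t<t_*$ is large.
\end{example}

\section{The case of the octonionic plane.}\label{S:octonions}
Plurisubharmonic functions on $\OO^2=\RR^{16}$ were introduced by
Alesker \cite{alesker-octonions}. They are the functions which are
subharmonic on all affine octonionic lines. Their Hessian $H(u)$ is
an octonionic hermitian $2\times2$ matrix, which we normalize by
$H(|x|^2)=Id$. Its determinant is $H_{11}H_{22}-|H_{12}|^2$.
Properties (A)--(D) hold in this setting \cite{alesker-octonions}.

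In this section $\ome_1$ and $\ome_2$ denote the volumes of the unit
balls of $\OO$ and $\OO^2$. We put
$$\MA(u)=(9\ome_2)^{-1}\det H(u)\,dx,$$
and define $\cp(D)$, $\Cp$, $\rho$, and $m_u$ as before.

\begin{theorem}
For every chain $D_0\supset K_0\supset\dots\supset D_k\supset K_k$
in $\OO^2$, with $D_j$ open and $K_j$ compact, one has
$$\rho(K_k)^{-6}\geq\sum_{j=0}^k\Cp(K_j,D_j)^{-1/2}.$$
In particular $\Cp(K)\geq\rho(K)^{12}$, with equality for balls.
Theorems \ref{T:symm} and \ref{T:talenti} hold on $\OO^2$ under the
condition $\Cp(D)\leq R^{12}$, with
$$w(x)=-\int_{|x|}^R\Big((9\ome_2)^{-1}\int_{B_r}f^*\Big)^{1/2}\frac{6dr}{r^7}$$
and the assumption $\MA(u)\leq(9\ome_2)^{-1}fdx$.
\end{theorem}
{\bf Proof.} The proofs of Theorems \ref{T:chain}, \ref{T:symm}, and
\ref{T:talenti} used only (A)--(D), the radial formula, and
potential theory on a coordinate line. We list the changes.

The function $-|x|^{-6}$ is subharmonic on all $8$-dimensional
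affine subspaces, and it replaces $-|x|^{-2}$. By (\ref{E:flux}),
the function $v=g(-|x|^{-6})$ satisfies
$\MA(v)(B_r)=g'(-r^{-6})^2$. In Lemma \ref{L:cutoff} the constant
$\ome_n$ becomes $9\ome_2$.

For $n\leq2$ and $T=\OO/L\ZZ^8$ we put
$$P_s=3\ome_1L^{-8}\,\mathrm{diag}(s),\qquad\mu_s(U)=(3\ome_1)^{-n}\det(P_s+H(U))\,dx.$$
On a line $H=\frac{1}{16}\Delta$, and
$\Delta(-|w|^{-6})=48\ome_1\delta_0$. We normalize the Newtonian
capacity of $\RR^8$ by $c(\bar B_r)=r^6$. Then Sections \ref{S:tori}
and \ref{S:slicing} hold with $\kappa=1+C_0R_0^6/L^6$, with
$b_2=\ome_2/\ome_1^2$, and with the condition $s_i\geq\lambda
R_0^6$. The proof of Theorem \ref{T:chain} gives
$\Gamma(K_k)^{-1/2}\geq\sum_j\Cp(K_j,D_j)^{-1/2}$.

The inequality (\ref{E:classical}) now reads $\vol(F)\leq\ome_1
c(F)^{4/3}$. In Lemma \ref{L:volume} take
$$X=\{(y_1^{4/3},y_2^{4/3})\,|\,y\in\Lambda(K)\},\qquad
Y=\{(\theta_1^4,\theta_2^4)\,|\,\theta_i>0,\ \theta_1+\theta_2<1\}.$$
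As before $\ome_1^2|X|\geq\vol(K)$ and $|Y|=b_2$. The point
$(y_i\theta_i)$ is the geometric mean of points of $X$ and $Y$ with
weights $3/4$ and $1/4$. The Pr\'ekopa-Leindler inequality gives
$$b_2\Gamma(K)\geq|X|^{3/4}|Y|^{1/4}\geq b_2\,\rho(K)^{12}.$$
This proves the inequality for chains. The rest follows as in
Section \ref{S:symm}, with $y(t)=R^{-6}+\int_0^tm^{-1/2}$. \qed

\hfill

We have not determined the cases of equality on $\OO^2$.

\end{document}
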